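# Sum-GDoF of the Symmetric Multi-hop Interference Channel under Finite Precision CSIT: Odd Numbers of Hops and Unequal Hops

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang and Jafar determined the sum Generalized Degrees of Freedom (GDoF) of the layered symmetric $L$-hop interference channel under finite precision channel state information at the transmitters (CSIT), except when $L$ is odd and the interference level satisfies $1<\alpha<L+1$. We solve the remaining case, so that the sum-GDoF is now known in closed form for every $L$ and $\alpha$. The formula follows from a more general result in which each hop has its own direct and cross strengths. A two-variable recursion bounds the sum-GDoF of every such network. We prove that it is exact when the hops are identical, when the strong links of every hop have at least twice the exponent of its weak links, and in further cases. The optimal scheme converts interference that a relay cannot decode into an additive term in a finite group, which a later relay removes.

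## 1 Introduction

With perfect CSIT, relays can remove the degrees of freedom penalty of interference altogether [2], [3]. These gains depend on exact alignment and cancellation. The Aligned Images bounds of Davoodi and Jafar [4], [5] make it possible to prove what remains when the transmitters know the channels only to finite precision.

Wang and Jafar [1] brought these bounds to the $2\times2\times\cdots\times2$ network with $L$ hops, direct links of strength $1$ and cross links of strength $\alpha$. They found the sum-GDoF for all $L$ when $\alpha\le1$, for even $L$ when $\alpha\ge1$, and for odd $L$ when $\alpha\ge L+1$. They posed the case of odd $L$ with $1<\alpha<L+1$ as an open problem, noting that the neighboring even values of $L$ need not even approximate its answer.

Parity matters because the strong links form two disjoint paths through the network. If $\alpha>1$ and $L$ is odd, each source lies on the same path as the wrong destination. Both messages must then change paths over the weak links, in opposite directions, while the strong links are almost fully loaded.

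Theorem 1 solves this problem. We derive it from Theorem 2, which drops the assumption that the hops are identical and contains all the sum-GDoF formulas of [1] under finite precision CSIT as special cases. Theorem 2 follows two quantities from hop to hop: the uncertainty of each path about the message it must deliver, and the information common to the two paths.

Our converse owes much to [1]. Two of our one-hop inequalities occur inside the proof of [1, Lemma 4], where they are added together. We keep them apart, and combine them with a cut-set inequality and a bound on the growth of common information. Most of the new work is in showing that every resulting trajectory is achievable. The idea of resolving interference gradually over several hops comes from [1]. We also use Han–Kobayashi coding [7], [8], the signal levels of [9], and a quantize-and-reduce operation like that of quantized compute-and-forward [10], [11]. Here that operation turns interference into a nonlinear function of the interfering symbols, added to the desired symbols in a finite group. Such terms commute, which lets us schedule their removal across unequal hops.

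Section 2 gives the model and Section 3 the results. Sections 4 and 5 prove the converse and achievability. The appendices contain a sum-set inequality and the solution of the recursion.

*Notation:* $(x)^+=\max(x,0)$ and $[i:j]=\{i,\dots,j\}$. The usual floor $\lfloor\cdot\rfloor$ acts separately on the real and imaginary parts of each coordinate.

## 2 System Model: Layered $L$-hop Interference Channel

We use the model of [1], but let the strengths depend on the hop. For $k\in\{1,2\}$ and $\bar k=3-k$, the $n$th use of hop $\ell\in[1:L]$ is

$$Y_{k[\ell]}(n)=\sqrt{P^{\alpha^{\rm d}_\ell}}\,G_{kk[\ell]}(n)X_{k[\ell]}(n)+\sqrt{P^{\alpha^{\rm c}_\ell}}\,G_{k\bar k[\ell]}(n)X_{\bar k[\ell]}(n)+Z_{k[\ell]}(n),$$

where $\alpha^{\rm d}_\ell,\alpha^{\rm c}_\ell\ge0$. Inputs have unit average power and the noise is i.i.d. $\mathcal{CN}(0,1)$. The *identical-hop network* of [1] has $(\alpha^{\rm d}_\ell,\alpha^{\rm c}_\ell)=(1,\alpha)$ for all $\ell$.

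The real and imaginary parts of the coefficients have magnitudes in $[1/\Delta,\Delta]$. Any $m$ of these parts have a conditional density at most $f_{\max}^m$, given any finite set of the others. The coefficients of different hops, the messages and the noise are independent.

Receiver $k$ of hop $\ell$ knows all coefficients of hops $1,\dots,\ell$. For $\ell<L$ it maps these and its received block of length $N$ to the input block $X_{k[\ell+1]}$. Thus the transmitters of a hop know only the distribution of its coefficients. Transmitter $k$ of the first hop has a uniform message $W_k$ for receiver $k$ of the last hop, and $W_1,W_2$ are independent. The sum-GDoF $\mathcal D_\Sigma$ is the largest limit of $(R_1+R_2)/\log P$, as $P\to\infty$, over achievable rate pairs.

**Rails.** Define

$$a_\ell=\max(\alpha^{\rm d}_\ell,\alpha^{\rm c}_\ell),\quad b_\ell=\min(\alpha^{\rm d}_\ell,\alpha^{\rm c}_\ell),\quad \beta_\ell=\min(b_\ell,a_\ell-b_\ell),\quad g_\ell=a_\ell-\beta_\ell .$$

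Note that $\beta_\ell\le b_\ell\le g_\ell$. The links of strength $a_\ell$ form two disjoint paths, which we call rails $A$ and $B$. (If $a_\ell=b_\ell$, either pair of disjoint links may be chosen.) Let $W_A,W_B$ be the messages wanted by the destinations on these rails. The network is *straight* if $W_A$ starts on rail $A$, and *crossed* otherwise. It is crossed exactly when the rails use the cross links in an odd number of hops. We omit the index $\ell$ when discussing one hop.

## 3 Results

### 3.1 Identical Hops: Odd $L$ and Strong Interference

**Theorem 1.** *Let $L$ be odd, $\alpha\ge1$ and $\beta=\min(1,\alpha-1)$. The identical-hop network has*

$$\mathcal D_\Sigma=\min\left\{2L,\ \ 2\alpha-1,\ \ 2\alpha-\max_{i\in[1:L]}\frac{2\alpha+(2^i-2)\beta}{2^i+L-i}\right\}. \tag{1}$$

*Explicitly, put $\alpha_i=1+\frac{2^{i-1}(L-i+1)}{2^i-1}$ for $1\le i<L$, and $\alpha_L=2$. Then*

$$\mathcal D_\Sigma=\begin{cases}2\alpha-1, & 1\le\alpha\le 2-2^{1-L},\\ \alpha+1-2^{1-L}, & 2-2^{1-L}\le\alpha\le2,\\ 2\alpha-\dfrac{2\alpha+2^i-2}{2^i+L-i}, & \alpha_i\le\alpha\le\alpha_{i-1},\quad 2\le i\le L,\\ 2L, & \alpha\ge\alpha_1=L+1.\end{cases} \tag{2}$$

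The last line of (2) is [1, Theorem 3]. The index $i$ records a change of strategy. In the first $L-i+1$ hops, all spare capacity is used to move the messages across. In the last $i-1$ hops, part of it is used for symbols sent jointly from both rails, which clears the remaining interference.

The formula for weak interference or even $L$, due to [1], reads in our notation

$$\mathcal D_\Sigma=2a-\max\left\{b,\ \frac{2^L\beta}{2^L-1}\right\}. \tag{3}$$

Equations (1) and (3) together cover every $L$ and $\alpha$.

### 3.2 Unequal Hops

Fix a trial value $d$ with $0\le d\le\min_\ell 2a_\ell$, and let $c_\ell=2a_\ell-d$ be the spare capacity of hop $\ell$. Set $C_0=0$. Set $U_0=0$ for a straight network and $U_0=d$ for a crossed one. Define

$$C_\ell=\min\{c_\ell,\ C_{\ell-1}+2b_\ell\}, \tag{4}$$

$$U_\ell=\min_{0\le\kappa\le\min(c_\ell,C_{\ell-1})}\ \max\{0,\ \ U_{\ell-1}-2b_\ell,\ \ U_{\ell-1}-c_\ell+\kappa,\ \ 2\beta_\ell-c_\ell-\kappa\}. \tag{5}$$

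Here $U_\ell$ represents the total uncertainty of the rails about their own messages, $C_\ell$ their common information, and $\kappa$ the part of it that is sent jointly.

Call $d$ *admissible* if $U_L=0$ and $d\le2a_L-b_L$. Each $U_\ell$ is continuous and nondecreasing in $d$, so the admissible values form an interval $[0,d^*]$.

**Theorem 2.** *Let $d_0=\min\{2a_\ell-b_\ell:\ a_\ell<2b_\ell\}$, with $\min\emptyset=\infty$. For all strengths,*

$$\min(d^*,d_0)\ \le\ \mathcal D_\Sigma\ \le\ d^*.$$

*In particular, $\mathcal D_\Sigma=d^*$ if every hop satisfies*

$$a_\ell\ge2b_\ell\qquad\text{or}\qquad 2a_\ell-b_\ell\ge2a_L-b_L. \tag{6}$$

The last assertion follows from $d^*\le 2a_L-b_L$. Identical hops satisfy (6), and Appendix B obtains (1)–(3) by solving the recursion.

Some condition like (6) is needed. Take two hops with strengths $(1,1)$ and $(1,0)$. The straight choice of rails gives $d^*=2$. The crossed choice, which is equally valid here, gives $\mathcal D_\Sigma\le1$.

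### 3.3 Comparisons

Write $\mathcal D_\Sigma(L)$ for the identical-hop value. The non-monotonicity in $L$ observed in [1] for very strong interference in fact begins just above $\alpha=2$.

**Corollary 1.** *Let $L\ge3$ be odd and $\alpha\ge1$. Then $\mathcal D_\Sigma(L)\le\mathcal D_\Sigma(L+1)$. Moreover, $\mathcal D_\Sigma(L)\ge\mathcal D_\Sigma(L-1)$ if and only if $\alpha\le2+1/(2^{L-1}-1)$.*

For example, three hops give $\min\{2\alpha-1,\ \alpha+\frac34\}$ for $1\le\alpha\le2$, and $\min\{\frac{7\alpha-3}4,\ \frac{8\alpha-2}5,\ 6\}$ for $\alpha\ge2$. Three hops are worse than two exactly when $\alpha>7/3$.

## 4 Converse Proofs

### 4.1 Definitions

Suppose that the sum-GDoF value $d$ is achievable. Take a sequence of codes with $N,P\to\infty$ and vanishing error probability. In this section every entropy and mutual information is conditioned on all channel coefficients, divided by $N\log P$, and replaced by its limit. Only finitely many bounded quantities occur, so the limits exist along a subsequence.

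Let $Y_{A[0]},Y_{B[0]}$ be the messages at the sources of the two rails, and put

$$\tilde U_\ell=H(W_A|Y_{A[\ell]})+H(W_B|Y_{B[\ell]}),\qquad \tilde C_\ell=I(Y_{A[\ell]};Y_{B[\ell]}).$$

Within one hop, let $[X]_\theta=\lfloor P^{\theta/2}X\rfloor$ denote the top $\theta$ levels of $X$, and let $J(Y|S)=I(X_A,X_B;Y|S)$. For a message $W$ we have $I(W;Y)=J(Y)-J(Y|W)$.

The power constraint gives $H([X]_\theta)\le\theta$. The Gaussian maximum entropy bound, applied to the part of the output that the conditioning leaves undetermined, gives

$$J(Y_A)\le a,\qquad J(Y_A\,|\,[X_A]_\beta)\le g,\qquad J(Y_A\,|\,X_A,[X_B]_b)=0, \tag{7}$$

and $J(Y_A,Y_B\,|\,[X_A]_a,[X_B]_a)=0$. These statements, and Lemma 1, also hold with $A$ and $B$ exchanged.

### 4.2 Lemmas

The first lemma is a form of the sum-set inequality of [5]. Appendix A proves it directly for the noisy channel, so that no deterministic transformation is needed.

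**Lemma 1.** *Let $S$ be $W_A$ or $W_B$. If $\theta\ge0$, $0\le\phi\le b$ and $\theta+\phi\le a$, then*

$$J(Y_A|S)\ge H([X_A]_\theta,[X_B]_\phi\,|\,S).$$

**Lemma 2.** *For each hop there is a $\kappa$ with $0\le\kappa\le\min(c,\tilde C_{\ell-1})$ such that*

$$\tilde U_\ell\ge\max\{\tilde U_{\ell-1}-2b,\ \ \tilde U_{\ell-1}-c+\kappa,\ \ 2\beta-c-\kappa\}.$$

*Moreover, $\tilde C_\ell\le\min\{c,\ \tilde C_{\ell-1}+2b\}$.*

*Proof.* Write $\bar X=[X]_a$ and $T=[X]_\beta$, and take $\kappa=I(T_A;T_B)$. Put $m=d-\tilde U_{\ell-1}$ and $m'=d-\tilde U_\ell=I(W_A;Y_A)+I(W_B;Y_B)$. By data processing,

$$I(W_A;X_A)+I(W_B;X_B)\le m,\qquad \kappa\le I(X_A;X_B)\le\tilde C_{\ell-1}.$$

Both messages must pass through this hop, so Fano's inequality gives

$$d\le J(Y_A,Y_B)\le H(\bar X_A,\bar X_B). \tag{8}$$

Given $\bar X$, each real coordinate of $T$ has at most two possible values. Hence $I(\bar X_A;\bar X_B)\ge\kappa$, and

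$$H(\bar X_A)+H(\bar X_B)\ge d+\kappa. \tag{9}$$

The left side is at most $2a$, so $\kappa\le c$.

*First bound.* By (7),

$$I(W_A;Y_A)\le I(W_A;X_A,[X_B]_b)\le I(W_A;X_A)+b.$$

Adding the same bound for $B$ gives $m'\le m+2b$.

*Second bound.* Lemma 1 with $(\theta,\phi)=(a,0)$ gives

$$I(W_A;Y_A)\le a-H(\bar X_A|W_A)\le a-H(\bar X_A)+I(W_A;X_A).$$

Adding the same bound for $B$ and using (9) gives $m'\le m+c-\kappa$.

*Third bound.* By (7), $J(Y_A)\le H(T_A)+g$. Lemma 1 applies with $\theta=\phi=\beta$. Therefore

$$m'\le 2g+H(T_A)+H(T_B)-H(T_A,T_B|W_A)-H(T_A,T_B|W_B).$$

Since the messages are independent, the last two entropies add up to at least $H(T_A,T_B)$. Thus $m'\le2g+\kappa$, which is the claim because $d-2g=2\beta-c$.

*Common information.* The two outputs are independent given the inputs. By (7) and (8),

$$\tilde C_\ell=J(Y_A)+J(Y_B)-J(Y_A,Y_B)\le2a-d=c.$$

The last part of (7), applied to each output in turn, also gives

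$$\tilde C_\ell\le I(X_A,[X_B]_b\,;\,X_B,[X_A]_b)\le I(X_A;X_B)+2b\le\tilde C_{\ell-1}+2b.\qquad\blacksquare$$

### 4.3 Converse Proof for Theorem 2

Lemma 2 shows that $c_\ell\ge0$ for all $\ell$. We have $\tilde U_0=U_0$ and $\tilde C_0=0$, so induction gives $\tilde C_\ell\le C_\ell$ and $\tilde U_\ell\ge U_\ell$. By Fano's inequality $\tilde U_L=0$, and hence $U_L=0$.

Now give both messages to both transmitters of the last hop. This produces a two-user MISO broadcast channel with finite precision CSIT, in which the links have strengths $a_L,b_L$ at one receiver and $b_L,a_L$ at the other. Its sum-GDoF is $2a_L-b_L$ [6]. Thus $d$ is admissible. $\blacksquare$

## 5 Achievability

Fix an admissible $d$ with $0<d\le d_0$. Then every hop has

$$a\ge2b\quad\text{or}\quad c\ge b. \tag{10}$$

We show that each user can achieve $r=d/2$. Put $u_\ell=U_\ell/2$ and $e_\ell=\min(r,C_\ell/2)$. By induction in (5), $u_\ell\le r$. The two rails act as mirror images, and sizes are stated per rail.

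### 5.1 Digits and Slots

For small $\eta>0$, let $M=\lfloor P^{\eta/2}\rfloor$ and $\Gamma=\lfloor P^{\eta^2/2}\rfloor$. A *digit* is a Gaussian integer modulo $M$, represented with real and imaginary parts in $[0:M-1]$. Messages are strings of digits. A *frame* consists of $n$ uses of each hop, and a set of size $x$ stands for about $xn/\eta$ digits per frame. We treat sizes as real numbers until Section 5.5.

A hop offers each transmitter up to five kinds of slot.

| Slot | What happens to its digits |
|---|---|
| private, key | They are decoded by the receiver on the same rail. |
| transfer | They are decoded by both receivers. |
| common | Both transmitters send the same digits, and both receivers decode them. |
| cover | The receiver on the same rail obtains each digit plus a *pad*, modulo $M$. |

A pad is a known function of the key digits sent by the other transmitter in the same channel use, the coefficients of that channel use, and a public dither.

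### 5.2 The Slots of One Hop

**Light hops: $c\ge2\beta$.** Here (10) implies $c\ge b$. Put

$$t=\min(r,c/2,b),\qquad k=0,\qquad x=e_\ell-t.$$

By (4), $0\le x\le e_{\ell-1}$, and $x=0$ unless $t=b$. We claim that the hop offers a transfer slot of size $t$ and a private slot of size $\sigma=r-t+x$.

Use Han–Kobayashi coding with independent Gaussian codebooks, whose powers are of order $1$ for the transfer digits and $P^{-b}$ for the private digits. Each receiver treats the other private codeword as noise and jointly decodes the remaining three. The gains are known to it and are bounded above and below. The multiple access coding theorem therefore applies uniformly in the gains, and the GDoF conditions are

$$t\le b,\qquad \sigma\le a-b,\qquad t+\sigma\le g,\qquad 2t+\sigma\le a.$$

The first is clear. The last holds because $2t+\sigma=r+e_\ell\le r+c/2=a$. For the other two there are three cases.

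- If $t=r$, then $\sigma=0$ and $t\le b\le g$.
- If $t=c/2$, then $\sigma=a-c\le a-b$ and $t+\sigma=a-c/2\le g$.
- If $t=b$, then $t+\sigma\le a-b\le g$ by the last condition.

**Heavy hops: $c<2\beta$.** Choose a minimizer $\kappa$ in (5) with $\kappa\le2\beta-c$; larger values cannot do better. Put

$$t=\frac{c-\kappa}2,\qquad k=\frac{2\beta-c-\kappa}2,\qquad q=b-\beta=(2b-a)^+ .$$

We have $q<\beta$ and $\kappa\le c-2q$. This is clear if $q=0$. If $q>0$, it follows from $\beta+q=b\le c<2\beta$ and $\kappa\le 2\beta-c$.

A *layer* $[y,y']$ holds $m=(\lfloor (y'-y)/(\eta+\eta^2)\rfloor-1)^+$ digits $v_0,\dots,v_{m-1}$. It contributes $P^{(y-a)/2}Q$ to the input, where

$$Q=\sum_{i<m}\Gamma(M\Gamma)^iv_i .$$

The power constraint holds for large $P$. On its own rail the layer arrives with amplitude $O(P^{y'/2})$ and minimum distance of order at least $\Gamma P^{y/2}$. On the other rail it arrives $a-b$ levels lower.

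Suppose that $|Z|\le\sqrt\Gamma$ and $P$ is large. Then a layer received at $[y,y']$ with $y\ge0$ is decoded correctly whenever all layers not yet subtracted, other than itself, lie below level $y$. We use three modes.

| Mode | Layers, from top to bottom |
|---|---|
| T | transfer $[g,a]$; private $[b,g]$; private $[0,q]$ |
| M | transfer $[a-q,a]$; key $[g,a-q]$; private $[b,g]$; cover $[0,\beta]$ |
| C | transfer $[a-q,a]$; common $[g,a-q]$; private $[b,g]$; private $[0,\beta]$ |

The layer $[b,g]$ is nonempty only if $q=0$. Using $g-(a-b)=q$ and $\beta\le a-b$, we see that all private and cover layers reach the other rail at or below the noise level.

In mode T, the other transfer layer arrives at $[q,b]$. Thus all layers are decoded successively.

In modes M and C, the other transfer layer arrives at $[\beta,b]$, and the other key or common layer arrives at $[q,\beta]$. Everything above level $\beta$ is decoded successively. In mode C the receiver then subtracts the second copy of the common layer, which it already knows, and decodes the bottom layer.

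In mode M, after the subtractions and division by its own gain, the receiver has

$$Q+\gamma Q'+z,\qquad |z|=O(\sqrt\Gamma).$$

Here $Q$ is its own cover symbol, $Q'$ is the other key symbol, and $\gamma$ is $P^{q/2}$ times a ratio of gains. Let $h_i=\Gamma(M\Gamma)^i$, and let the dithers $\xi_i$ be independent and uniform on the unit square. In $(Q+z)/h_i$, the digits above $v_i$ contribute a Gaussian integer multiple of $M$. The digits below it and $z$ contribute $O(\Gamma^{-1/2})$. Hence, except with probability $O(\Gamma^{-1/2})$ over the dither,

$$\left\lfloor \frac{Q+\gamma Q'+z}{h_i}+\xi_i\right\rfloor\equiv v_i+\left\lfloor\frac{\gamma Q'}{h_i}+\xi_i\right\rfloor\pmod M. \tag{11}$$

The last term is the pad.

Use the modes for the time fractions

$$\lambda_{\rm T}=\frac{c-2q-\kappa}{2(\beta-q)},\qquad \lambda_{\rm M}=\frac{k}{\beta-q},\qquad \lambda_{\rm C}=\frac{\kappa}{\beta-q}.$$

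These are nonnegative and sum to one. The transfer slot has size $q+\lambda_{\rm T}(\beta-q)=t$, and the key slot has size $k$. The common slot has size $\kappa$, of which each rail supplies half. Counting only its own half, each rail has total room

$$\lambda_{\rm T}\,g+(1-\lambda_{\rm T})(a-q)-\kappa/2=a-t-\kappa/2=r. \tag{12}$$

Put $x=\kappa/2$. Since $c<2\beta$ implies $c/2<r$ and $C_\ell=c$, we have $x\le e_{\ell-1}$ and $t+x=c/2=e_\ell$.

For both kinds of hop, we have now shown that

$$u_\ell=\max(u_{\ell-1}-t,\ k),\qquad x\le e_{\ell-1},\qquad t+x=e_\ell, \tag{13}$$

where the first identity is (5) divided by two.

### 5.3 The Schedule

Each digit is *owned* by one rail, initially that of its source. The owner holds its current value, which may include pads. A digit is *foreign* if its destination is on the other rail. It is *shared* if the other rail also holds its current value.

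Each rail keeps some of its digits on a stack. We maintain two properties after hop $\ell$.

- Each rail owns a set of size $r$. Its stack has size $u_\ell$ and contains all its foreign digits.
- Its shared digits have size $e_\ell$, and none of them is on the stack.

Initially the stack is empty in a straight network, and contains the whole message in a crossed one.

The *due date* of a digit at height $y\in[0,u_\ell)$ is the first $j>\ell$ with $u_j\le y$. It exists because $u_L=0$, and it is the hop in which the digit will be popped. Higher digits are due no later than lower ones.

In hop $\ell$ each rail proceeds as follows.

1. Reserve shared digits of size $x$. In a heavy hop they go into the common slot. In a light hop both rails send them in their private slots.
2. If $u_\ell\le u_{\ell-1}$, pop the top $u_{\ell-1}-u_\ell\le t$ of the stack into the transfer slot. Otherwise push unreserved digits until the stack has size $u_\ell$. In that case the hop is heavy and $u_\ell=k$, so (12) provides enough digits.
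3. If $k>0$, divide the mode M channel uses among the due dates now on the stack, in proportion to their sizes. *Label* each such channel use, and its pads, with its due date. For each due date, put a fraction $k/u_\ell$ of its digits into the key slots with that label. Put its other digits into the cover slots with that label, as far as they fit.
4. Put all remaining owned digits into the remaining room. The sizes match by (12) or by the definition of $\sigma$.

After the hop, the reserved and transferred digits are shared, and all other copies are discarded. Each popped foreign digit passes to the other owner.

We check two consequences. First, by proportionality, step 3 either places all the stack digits or fills all the cover slots. Thus **a digit on the stack receives only pads labeled with its own due date**.

Second, if the transfer slot has room left after step 2, then $u_\ell>u_{\ell-1}-t$. By (13), $u_\ell=k$, so the whole stack is in key slots. Thus no digit that stays on the stack becomes shared. With (13) and the symmetry of the rails, this proves that both properties are maintained.

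**Example.** For $L=3$ and $\alpha=2$, we have $d=11/4$. In units of $1/8$, each rail owns $11$, and its digits are placed as follows.

| Hop | transfer | key | cover | common | private | stack after the hop |
|---|---|---|---|---|---|---|
| 1 | 5 | 3 | 3 | 0 | 0 | 6 |
| 2 | 4 | 2 | 2 | 1 | 2 | 2 |
| 3 | 2 | 0 | 0 | 3 | 6 | 0 |

### 5.4 Removing the Pads

After hop $j$, both receivers subtract all pads with label $j$ from the digits and copies that they hold. The next lemma shows that they can do so.

**Lemma 3.** *After hop $j$, both receivers can compute every pad with label $j$.*

*Proof.* Use induction on $j$, and consider a digit during a stay on the stack with due date $j$. Only pads with label $j$ are added to it.

No pad is removed from it before hop $j$. Indeed, suppose that it carried a pad when it was pushed. The keys of that pad were then still on the other stack, at a lower height. Their due date, which is the label of the pad, is therefore at least $j$.

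In hop $j$, all digits with due date $j$ on both rails are in transfer slots, so both receivers learn their current values. Now work backwards through the hops $\ell<j$. Suppose that the values after hop $\ell$ are known for all digits then on the stacks with due date $j$. These include the keys with label $j$ in hop $\ell$, whose values that hop did not change. The receivers know the coefficients of hop $\ell$ and the dithers, so they can compute the pads with label $j$ created in that hop. Subtracting these pads gives the values before hop $\ell$, and the recursion continues. $\blacksquare$

Pads are added in an abelian group, so they can be removed in any order. After hop $L$ all pads have been removed and the stacks are empty. Every digit is therefore at its destination with its original value.

### 5.5 Proof of Achievability for Theorem 2

It remains to handle rounding and errors. Fix $\epsilon>0$. The schedule divides the digits into finitely many classes, according to their roles in all hops. Realize a class of size $s$ by $\lfloor(1-\epsilon)sn/\eta\rfloor$ digits per frame. Give $\lfloor\lambda n\rfloor$ channel uses to each mode, or each label of mode M, that has time fraction $\lambda$. For small $\eta$ and large $n$, every slot has enough room. Unused positions carry zeros.

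Send many frames, and code each light hop jointly across them. Its nonzero rates are strictly below the limits of Section 5.2, so for large $P$ its error probability vanishes as the number of frames grows.

If the light hops make no error, a frame can fail only when some noise sample in a heavy hop exceeds $\sqrt\Gamma$ in magnitude, or when (11) fails. Given the messages and coefficients, these events are independent across frames. Their probability per frame tends to zero uniformly as $P\to\infty$. For large $P$, an outer code with relative distance $4\epsilon$ over the frames therefore makes the error probability vanish. By the Gilbert–Varshamov bound, its rate can be $1-O(\epsilon)$.

Finally, fix a good realization of the dithers and random codebooks. Each user achieves $(1-O(\epsilon))r$ GDoF, and we let $\epsilon\to0$. $\blacksquare$

## 6 Conclusion

The sum-GDoF of the identical-hop network under finite precision CSIT is now determined for all $L$ and $\alpha$. The same recursion determines it for every network of unequal symmetric hops that satisfies (6). When (6) fails, the bounds of Theorem 2 can differ, and we do not know the exact value in general. We have also not determined the full GDoF region, or treated hops with four different link strengths.

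## Appendix A: Proof of Lemma 1

Here information is measured in nats and is not normalized. Absorb the coefficients of the other hops into $S$, and let $G$ denote those of this hop. Then $X=(X_A,X_B)$ and $S$ are jointly independent of $G$ and the noise $Z$. Put $V=([X_A]_\theta,[X_B]_\phi)$. We show that

$$I(X;Y_A|S,G)\ge H(V|S)-O(N\log\log P).$$

As in [4], we first reduce to inputs that are functions of $V$. Given $S$, draw for each value $v$ an input pair $x(v)$ from the conditional law of $X$ given $V=v$, independently of $V$. For values of probability zero, choose any input pair that quantizes to $v$. Call this collection $\Theta$. Taking $X=x(V)$ preserves the law of $(X,S)$, and

$$I(X;Y_A|S,G)\ge I(X;Y_A|S,\Theta,G)=H(V|S)-H(V|Y_A,S,\Theta,G).$$

Let $y(v)$ be the noiseless output for $x(v)$, and set

$$w(v)=\exp\left(-\|Y_A-y(v)\|^2-\|x(v)\|^2\right).$$

We have $\mathbb E[-\ln w(V)]\le3N$. Gibbs' inequality with the distribution proportional to $w$, followed by Jensen's inequality, gives

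$$H(V|Y_A,S,\Theta,G)\le3N+\mathbb E\ln\sum_v\mathbb E[w(v)\,|\,V,S,\Theta,Z]. \tag{14}$$

Fix $v$ and the conditioning variables. Put $\delta=x(V)-x(v)$ and

$$\Lambda_n=\max\{P^{a/2}|\delta_A(n)|,\ P^{b/2}|\delta_B(n)|\}.$$

For each $n$ with $\Lambda_n\ge1$, select the coefficient that multiplies the larger term. Integrate over the selected coefficients, conditioned on all the others. The density bound and the identity $\int_{\mathbb C}e^{-|\zeta\mu+z|^2}d\zeta=\pi/|\mu|^2$ give

$$\mathbb E\,e^{-\|Y_A-y(v)\|^2}\le\prod_{n=1}^N\frac{\max(1,\pi f_{\max}^2)}{\max(1,\Lambda_n^2)}.$$

Write $v(n)=(k,l)$ and $V(n)=(k_0,l_0)$, whose entries are Gaussian integers. Quantization cells have diameter $\sqrt2$ after scaling, which gives the following estimates.

- We have $e^{-|x_A(n)|^2-|x_B(n)|^2}\le e^4\,e^{-|k|^2/(2P^\theta)}e^{-|l|^2/(2P^\phi)}$, where $x=x(v)$.
- If $|k-k_0|>3$, then $\Lambda_n^2\ge P^{a-\theta}(1+|k-k_0|^2)/5$.
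- Since $\phi\le b$, we always have $\max(1,\Lambda_n^2)\ge(1+|l-l_0|^2)/10$.

These estimates depend on $v$ only through $v(n)$. The sum in (14) is therefore bounded by a product of $N$ sums over $(k,l)$. For $0\le\psi\le a$, uniformly in $k_0$,

$$\sum_ke^{-|k|^2/(2P^\psi)}=O(P^\psi),\qquad \sum_k\frac{e^{-|k|^2/(2P^\psi)}}{1+|k-k_0|^2}=O(\log P).$$

The second estimate follows by splitting the sum at $|k-k_0|^2=P^\psi$.

In each factor, the terms with $|k-k_0|>3$ thus contribute $O(P^{\theta+\phi-a}\log P)=O(\log P)$. The boundedly many other values of $k$ also contribute $O(\log P)$. Hence the right side of (14) is $O(N\log\log P)$. $\blacksquare$

## Appendix B: Proofs of Theorem 1 and Corollary 1

Let all hops have the same $(a,b)$. By Theorem 2, we must find the least $c\ge b$ for which $U_L=0$. Carrying out the minimization in (5) gives

$$U_\ell=\max\{0,\ F_1(U_{\ell-1}),\ F_2(U_{\ell-1}),\ 2\beta-c-\min(c,C_{\ell-1})\},$$

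where

$$F_1(x)=x-\min(c,2b),\qquad F_2(x)=x/2+\beta-c.$$

For $\ell\ge2$ the fourth term is nonpositive, because $c$ and $C_{\ell-1}$ are at least $b\ge\beta$. Both maps are increasing and preserve $(-\infty,0]$, so the truncation at zero may be postponed to the end. Also,

$$F_2^{\,j}(x)\le0\iff x+2(c-\beta)\le2^{j+1}(c-\beta). \tag{15}$$

If $c\le2b$, then $F_1(x)\ge F_2(x)$ exactly when $x\ge2\beta$, and $F_2$ preserves $(-\infty,2\beta)$.

**Straight networks.** If $c\ge2\beta$, all $U_\ell$ vanish. Otherwise $U_1=2\beta-c$ and $U_L=(F_2^{L-1}(U_1))^+$. By (15), this vanishes exactly when $c\ge2^L\beta/(2^L-1)$. This recovers (3).

**Crossed networks.** The fourth term is redundant for $\ell=1$ as well, since $F_1(d)\ge2a-c-2b\ge2\beta-c$.

Suppose that $U_L=0$. Using $U_\ell\ge U_{\ell-1}-2b$ in every hop gives $d\le2Lb$. Next use $U_\ell\ge U_{\ell-1}-c$ in the first $L-i+1$ hops, and $U_\ell\ge F_2(U_{\ell-1})$ in the others. This gives $F_2^{\,i-1}(d-(L-i+1)c)\le0$, which by (15) is equivalent to

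$$c\ge\gamma_i:=\frac{2a+(2^i-2)\beta}{2^i+L-i},\qquad i\in[1:L]. \tag{16}$$

These necessary conditions are also sufficient. If $c\ge2b$, then $F_2(x)\le F_1(x)/2$, so $U_L=(d-2Lb)^+=0$. If $c<2b$, then $d>2a-2b\ge2\beta$. The recursion therefore applies $F_1$ at least once, continues with it until the value falls below $2\beta$, and applies $F_2$ afterwards. So $U_L=(F_2^{\,i-1}(d-(L-i+1)c))^+$ for some $i$, and this vanishes by (16). Setting $(a,b)=(\alpha,1)$ proves (1).

**The explicit form.** Passing from $\gamma_i$ to $\gamma_{i+1}$ adds $2^i\beta$ to the numerator and $2^i-1$ to the denominator. Hence

$$\gamma_{i+1}\ge\gamma_i\iff\gamma_i\le\frac{2^i\beta}{2^i-1}\iff2^{i-1}(L-i+1)\beta\ge(2^i-1)g. \tag{17}$$

Also $\gamma_L=\beta+2^{1-L}g$ and $2\alpha-\gamma_1=2\alpha L/(L+1)$.

For $\alpha\ge2$, we have $\beta=1$ and $g=\alpha-1$, so (17) says that $\alpha\le\alpha_i$. The $\alpha_i$ decrease with $i$. Thus $\gamma_i$ is the largest term on $[\alpha_i,\alpha_{i-1}]$, and $\gamma_1$ is the largest for $\alpha\ge L+1$. The bound $2\alpha-1$ is inactive because $\gamma_L>1$. The value of $2\alpha-\gamma_1$ shows that the bound $2L$ is active exactly when $\alpha\ge L+1$.

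For $\alpha\le2$, we have $g=1$ and $\beta=\alpha-1$. If $\beta\ge1-2^{1-L}$, then (17) holds for all $i<L$, and the largest term is $\gamma_L=\beta+2^{1-L}\ge1$. Every $\gamma_i$ increases with $\beta$, so for smaller $\beta$ they are all at most $1$. This proves (2). $\blacksquare$

**Proof of Corollary 1.** Compare the gaps $2\alpha-\mathcal D_\Sigma$. For $L$ hops the gap is at least $\max(1,\gamma_L)$. Since $g\ge\beta$, this is at least the gap in (3) for $L+1$ hops.

For $\alpha\le2$, the gap for $L$ hops is $\max(1,\beta+2^{1-L})$. This is at most $\max(1,\beta+\beta/(2^{L-1}-1))$, the gap for $L-1$ hops.

For $\alpha\ge2$, the gap for $L-1$ hops is the constant $2^{L-1}/(2^{L-1}-1)$. The gap for $L$ hops is strictly increasing in $\alpha$, and by (17) it reaches this constant at $\alpha_{L-1}=2+1/(2^{L-1}-1)$. $\blacksquare$
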